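\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\tG}{{\tilde G}}
\newcommand{\bC}{{\bar C}}
\newcommand{\qE}{q\mathcal E}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

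\begin{document}

\title[The Kazhdan--Lusztig conjecture for graded Hecke algebras]{A short proof of the
Kazhdan--Lusztig conjecture for twisted graded Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solleveld showed that the composition multiplicities of the standard modules of a geometric
twisted graded Hecke algebra are given by local intersection cohomology, and he deduced cases of
the $p$-adic Kazhdan--Lusztig conjecture. We give a short proof in the same generality. The
irreducible modules are matched with perverse sheaves by means of an idempotent. This replaces
the nonvanishing theorem, the induction theorem and the Clifford theory on which the earlier
proof depends.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Graded Hecke algebras connect two subjects. Their modules describe smooth representations of
reductive $p$-adic groups \cite{SolEnd}, and many of them are Ext-algebras of sheaves on
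nilpotent cones \cite{Lus1,Lus2,AMS2}. This makes them a natural setting for the conjecture of
Zelevinsky and Vogan \cite{Zel,Vog}, which predicts the composition factors of standard
representations from the singularities of orbit closures in varieties of Langlands parameters.

Such a multiplicity formula is due to Ginzburg for affine Hecke algebras with equal parameters
\cite[\S 8.6]{ChGi}, and to Lusztig for the graded Hecke algebras of connected groups, with
parameter $r \neq 0$ \cite[\S 10]{Lus2}. Solleveld \cite{Sol} established it for disconnected
groups and all $r$. The purpose of this paper is to prove his theorem by a shorter route.\\

\textbf{Main results.}

Let $G$ be a complex reductive group, not necessarily connected, with a cuspidal quasi-support
$(M,\mc C_v,\qE)$. Let $\HH = \HH (G,M,\qE)$ be the associated twisted graded Hecke algebra.
Fix a semisimple $\sigma \in \mf g$ and any $r \in \C$. The group $Z_G (\sigma)$ acts on
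\[
\mf g_N^{\sigma,r} = \{ y \in \mf g \text{ nilpotent} : [\sigma,y] = 2ry \} .
\]
A point $y \in \mf g_N^{\sigma,r}$ and a representation $\rho \in \Irr \, \pi_0 (Z_G (\sigma,y))$
determine an equivariant local system $\mc F_{y,\rho}$ on the orbit of $y$. They also determine
an $\HH$-module $E_{y,\sigma,r,\rho}$, which is called standard if it is nonzero.

\begin{thmintro}\label{thm:A}
\textup{(see Theorem \ref{thm:KL})}
\enuma{
\item Every standard module $E_{y,\sigma,r,\rho}$ has a unique irreducible quotient
$M_{y,\sigma,r,\rho}$.
\item If $E_{y,\sigma,r,\rho}$ and $E_{y',\sigma,r,\rho'}$ are standard, then the multiplicity of
$M_{y',\sigma,r,\rho'}$ in $E_{y,\sigma,r,\rho}$ equals the multiplicity of $\mc F_{y,\rho}$ in
the restriction of $\bigoplus_n \mc H^n \big( \IC (\mc F_{y',\rho'}) \big)$ to the orbit of $y$.
}
\end{thmintro}

Part (b) is \cite[Theorem D]{Sol}. Part (a) gives the statement its meaning. In \cite{Sol} it
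is quoted from earlier work, with a distinguished quotient in place of a unique one when $r = 0$.
Here we prove both parts. The $p$-adic Kazhdan--Lusztig conjecture follows at once, under the
same conditions as in \cite[Theorem E.b]{Sol}, see Corollary \ref{cor:padic}.

The known proof has three steps. First one localizes to a complex $K_s$ on $\mf g_N^{\sigma,r}$.
Next one decomposes $K_s$, and Ginzburg's filtration expresses each standard module in terms of
the multiplicity spaces $L_{y,\rho}$ of $K_s$. Finally one has to find out which $L_{y,\rho}$ are
nonzero, and to identify them with the $M_{y,\sigma,r,\rho}$. The last step is the hard one. It
rests on the nonvanishing results \cite[8.17 and 9.5]{Lus2}, for $r \neq 0$ and $r = 0$
respectively, on the induction theorem and its consequences \cite{Lus3}, and on the passage to
disconnected groups in \cite{AMS2} and \cite[Theorem 4.2]{Sol}.

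We use none of these. Instead we attach to $y$ an idempotent $e_y \in \HH$ of degree zero. It
annihilates $E_{y',\sigma,r,\rho'}$ unless $y' \in \overline{Gy}$, while
$e_y E_{y,\sigma,r,\rho}$ generates $E_{y,\sigma,r,\rho}$. Ginzburg's filtration then leaves only
one candidate for an irreducible quotient of $E_{y,\sigma,r,\rho}$, namely $L_{y,\rho}$. In
particular that space is nonzero. The argument is the same for all $G$ and all $r$.

We shorten the first step as well, by working with one morphism of sheaves whose cone is
torsion. That yields the completion theorem \cite[Theorem A]{Sol} and the semisimplicity of $K_s$.
It needs no convolution on a Steinberg variety, and it avoids the parity hypothesis which had to
be removed in \cite[Appendix A]{Sol}. Appendix \ref{sec:fixed}, which the proof of Theorem
\ref{thm:A} does not use, treats $\HH / (\mathbf r - r)$. There a base point in
\cite[Theorems B and E.a]{Sol} has to be corrected.

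Several ingredients come from elsewhere. Apart from general sheaf theory, we assume the three
facts about the full nilpotent cone listed in Section \ref{sec:setup}. For connected $G$ and
$(\sigma,r) = (0,0)$ the generation property is a theorem of Kato \cite[\S 3]{Kat1}, see also
\cite{Kat2}. Kato also points out that such results can be deformed to graded Hecke algebras.
We include a proof, by the parity argument of \cite{Gin,JMW}. The idempotent $e_y$ is a form
of the lowest $W$-types of Barbasch and Moy \cite{BaMo}. Dividing out the torus generated by
$(\sigma,r)$, to recover a grading after specialization, also occurs in Ciubotaru's work on
Jantzen filtrations \cite{Ciu}, which takes Theorem \ref{thm:A} as input. Our contribution is the
use of generation to dispose of the third step, together with the shorter localization.

\section{The setup}\label{sec:setup}

Sheaves have complex coefficients. For a linear algebraic group $L$ we use the equivariant derived
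categories $\mc D^b_L$ of \cite{BeLu}, and $\Hom_L^*$ denotes the sum of the Hom-spaces in all
degrees. The ring $H_L^* = H_L^* (\mathrm{pt})$ consists of the invariant polynomials on the Lie
algebra of the reductive quotient of $L$, and it lives in even degrees. The usual sheaf functors
are $H_L^*$-linear. A semisimple $s \in \Lie (L)$ gives an $H_L^*$-module $\C_s$ and a completion
$\hat H_{L,s}$. We write $i_y$ for the inclusion of a point $y$ and $L_y$ for its stabilizer.

The group $\tG = G \times \C^\times$ acts on the nilpotent cone $\mf g_N$ by
$(g,\lambda) x = \lambda^{-2} \Ad (g) x$. In the cuspidal quasi-support, $M^\circ$ is a Levi subgroup
of $G^\circ$ and $M = Z_G (Z(M^\circ)^\circ)$. Further $\qE$ is an irreducible $M$-equivariant local
system on a nilpotent orbit $\mc C_v \subset \Lie (M)$, which over $M^\circ$ is a sum of cuspidal
local systems. We keep the normalization of \cite{Sol} that $N_G (M)$ stabilizes $\qE$. Put
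$\mf t = \Lie (Z(M))$, choose a parabolic subgroup $M^\circ U$ of $G^\circ$ and write $P = MU$.
The smooth variety
\[
Y = \{ (x,gP) \in \mf g_N \times G/P : \Ad (g^{-1}) x \in \mc C_v + \Lie (U) \}
\]
has even dimension. Pulling back $\qE$ gives a $\tG$-equivariant local system $\mc L$ on $Y$, with
finite monodromy. Let $k : Y \to \mf g_N \times G/P$ be the inclusion, let
$\pi : Y \to \mf g_N$ be the projection and put $K = \pi_! \mc L$. (This is $K_N$ in \cite{Sol}.)
We shall use the following known facts.

\begin{enumerate}[(F1)]
\item Cuspidal local systems are clean \cite[Theorem 23.1]{LusCS}, \cite[2.2]{Lus1}. By smooth base
change $k_! \mc L = k_* \mc L$, and hence $K = \pi_* \mc L$.
\item $K [\dim Y]$ is a semisimple perverse sheaf and $\HH = \End^*_\tG (K)$ as graded algebras.
Multiplication is a bijection $\mc O (\mf t \oplus \C) \otimes \HH^0 \to \HH$. Here $\HH^0$ is the
degree zero part, a twisted group algebra, and $\mc O (\mf t \oplus \C) = H_\tG^* (Y)$ acts on
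$\mc L$ by cup product. See \cite[Theorem 8.11]{Lus2} and \cite[\S 2]{SolN}.
\item Let $G$ be connected and $y \in \mf g_N$. Then $H^* (i_y^* K)$ lives in even degrees. If
$\tau \in \Irr \, \pi_0 (G_y)$ occurs in it, then $\IC (Gy,\tau)$ is a summand of $K [\dim Y]$.
This is the generalized Springer correspondence \cite[Theorem 6.5]{LusIC}, combined with
\cite[Theorem 24.8]{LusCS}. The same holds for $H^* (i_y^! K)$, by Verdier duality and the
statement for $\qE^\vee$.
\end{enumerate}
For general $G$ we can split $Y$ into its components $Y_i$, and $\mc L$ into irreducible local
systems. That gives
\begin{equation}\label{eq:split}
K = \bigoplus\nolimits_j K_j \quad \text{in } \mc D^b_{\tG^\circ} (\mf g_N),
\end{equation}
where each $K_j$ is a complex of the above kind for the connected group $G^\circ$. In particular
the parity statements of (F3) hold for every $G$.

For $y \in \mf g_N$ consider the graded $\HH$-module
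\[
\Delta_y = H^*_{\tG_y^\circ} (i_y^! K) .
\]
It carries actions of $H^*_{\tG_y^\circ}$ and $\pi_0 (\tG_y)$ which commute with $\HH$. By (F1) and
base change, $\Delta_y$ is, up to a shift, the equivariant homology of $\pi^{-1}(y)$ with
coefficients in $\mc L$. The factor $\HH^0$ acts through $K$ and the polynomials act by cup product,
so this is the module from \cite[\S 8]{Lus1} and \cite[\S 3]{Sol}. For every connected
$L \subset \tG_y$, the spectral sequence $H_L^* \otimes H^* (i_y^! K) \Rightarrow H_L^* (i_y^! K)$
degenerates by parity. Hence $\Delta_y$ is free over $H^*_{\tG_y^\circ}$, it lives in even degrees, and
\begin{equation}\label{eq:free}
H_L^* \otimes_{H^*_{\tG_y^\circ}} \Delta_y \cong H_L^* (i_y^! K) .
\end{equation}

Fix a semisimple element $s = (\sigma,r) \in \mf g \oplus \C$. Let $S \subset \tG$ be the smallest
torus whose Lie algebra contains $s$, and put
\[
X = \mf g_N^{\sigma,r} = (\mf g_N)^S, \qquad Z = Z_G (\sigma), \qquad C = Z \times \C^\times,
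\qquad \bC = C / S .
\]
The group $C$ is reductive and $S$ is central in it. For $y \in X$, the graded Jacobson--Morozov
theorem provides a cocharacter $\chi$ of $Z$ with $\Ad (\chi (\lambda)) y = \lambda^2 y$. So $Z, C$
and $\bC$ have the same orbits on $X$, and $\pi_0 (Z_y) = \pi_0 (C_y) = \pi_0 (\bC_y)$. Moreover
\begin{equation}\label{eq:open}
Cy \text{ is open in } Gy \cap X .
\end{equation}
Indeed, $\mathrm{ad}(y)$ raises the eigenvalues of $\mathrm{ad}(\sigma)$ by $2r$. Hence the
$2r$-eigenspace in $[\mf g,y]$, which contains the tangent space of $Gy \cap X$, equals
$[\Lie (Z),y]$. It follows that $C$ has finitely many orbits on $X$.

For $y \in X$ and $\rho \in \Irr \, \pi_0 (C_y)$ one defines the finite dimensional $\HH$-modules
\[
E_{y,\sigma,r} = \C_s \otimes_{H^*_{\tG_y^\circ}} \Delta_y , \qquad
E_{y,\sigma,r,\rho} = \Hom_{\pi_0 (C_y)} (\rho, E_{y,\sigma,r}) .
\]
The tuples $(y,\sigma,r,\rho)$ that are said in \cite{Sol} to parametrize $\HH$-modules are those
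with $E_{y,\sigma,r,\rho} \neq 0$.

\section{Completion at a central character}\label{sec:completion}

Let $\mc L_s$ be the restriction of $\mc L$ to the closed subvariety $Y^S$, extended by zero, and
put $K_s = \pi_! \mc L_s$. This complex is supported on $X$, and it is called $K_{N,\sigma,r}$ in
\cite{Sol}. As $S$ is connected and fixes $Y^S$ pointwise, $\mc L_s$ and $K_s$ are inflated from
$\bC$-equivariant objects. The restriction map $\mc L \to \mc L_s$ induces
\[
\alpha : K \to K_s \quad \text{in } \mc D^b_C (\mf g_N) .
\]
Choose a maximal torus $T$ of $\tG$ containing $S$. Put $W = N_\tG (T) / T$ and let
$W_s = N_C (T) / T$ be the stabilizer of $s$. The spaces $\tG / N_\tG (T)$ and $C / N_C (T)$ have
the complex cohomology of a point. So, with any equivariant coefficients,
\begin{equation}\label{eq:inv}
H_\tG^* (-) = H_T^* (-)^W \quad \text{and} \quad H_C^* (-) = H_T^* (-)^{W_s} .
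\end{equation}

\begin{lem}\label{lem:f}
There is a homogeneous $f \in H_C^*$ with $f(s) \neq 0$, such that $f \cdot \mathrm{id}_F = 0$ for
every $F \in \mc D^b_C (Y \setminus Y^S)$.
\end{lem}
\begin{proof}
Embed $Y$ $T$-equivariantly in a projective space, with coordinates $x_a$ of weights
$\chi_a \in H_T^2$. The open sets $\{ x_a x_b \neq 0 \}$ with $\chi_a (s) \neq \chi_b (s)$ cover
$Y \setminus Y^S$. On such a set the class $\chi_a - \chi_b$ vanishes, because $x_a / x_b$
trivializes its line bundle. Hence the product $f'$ of these classes vanishes in
$H_T^* (Y \setminus Y^S)$. Put $f = \prod_{w \in W_s} w (f')$. Then $f(s) \neq 0$, and by
\eqref{eq:inv} $f$ vanishes in $H_C^* (Y \setminus Y^S)$. The action of $H_C^*$ on $F$ factors
through that ring.
\end{proof}

Let $\mc N$ be the kernel of $\mc L \to \mc L_s$. It is extended by zero from $Y \setminus Y^S$, so $f$
kills $\mc N$ and its image under any sheaf functor. The cone of $\alpha$ is $\pi_! \mc N [1]$. By
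long exact sequences, $\alpha$ induces bijections
\begin{gather}
\End_C^* (K) [f^{-1}] \to \Hom_C^* (K,K_s) [f^{-1}] \leftarrow \End_C^* (K_s) [f^{-1}] ,
\label{eq:end} \\
H_S^* (i_y^! K) [f^{-1}] \to H_S^* (i_y^! K_s) [f^{-1}] \qquad (y \in X) . \label{eq:costalk}
\end{gather}
The composite in \eqref{eq:end} sends $a$ to the unique $b$ with $\alpha a = b \alpha$. Therefore it is
an algebra isomorphism, and \eqref{eq:costalk} intertwines the actions of $a$ and $b$.

\begin{prop}\label{prop:loc}
\enuma{
\item There are natural algebra isomorphisms $\hat H_{\tG,s} \cong \hat H_{C,s}$ and
\[
\hat H_{\tG,s} \otimes_{H_\tG^*} \HH \cong \hat H_{C,s} \otimes_{H_C^*} \End_C^* (K_s) .
\]
\item In $\mc D^b_\bC (X)$, the complex $K_s$ is a direct sum of shifts of simple perverse sheaves.
}
\end{prop}
\begin{proof}
(a) Let $R = H_T^*$ and let $N$ be $R$ or $\End_T^* (K)$. The ring $R$ is finite over
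$R^W = H_\tG^*$, and the points above $s$ form the orbit $Ws$. Hence
\[
\hat H_{\tG,s} \otimes_{R^W} N^W = \Big( \prod_{s' \in Ws} \hat R_{s'} \otimes_R N \Big)^W
\cong \big( \hat R_s \otimes_R N \big)^{W_s} .
\]
The same computation for $C$ identifies the right hand side with
$\hat H_{C,s} \otimes_{R^{W_s}} N^{W_s}$. By \eqref{eq:inv} and (F2) this proves (a) with $K$ in place
of $K_s$. Since $f$ is a unit in $\hat H_{C,s}$, it remains to apply \eqref{eq:end}.

(b) For $F \in \mc D^b_C (Y)$, let $\partial F$ be the restriction of $k_* F$ to the complement of $Y$ in
$\mf g_N \times G/P$. By (F1) $\partial \mc L = 0$, so $\partial \mc L_s \cong \partial \mc N [1]$ is
killed by $f$. On the other hand, $\partial \mc L_s$ is supported on the $S$-fixed points and is inflated
from $\bC$. At a fixed point $x$ we thus have
\[
H_S^* (i_x^* \partial \mc L_s) = H_S^* \otimes H^* (i_x^* \partial \mc L_s) .
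\]
This is a free module over the domain $H_S^*$, in which $f$ has nonzero image. It follows that
$\partial \mc L_s = 0$, that is, $k_! \mc L_s = k_* \mc L_s$.

The variety $Y^S$ is smooth, being the fixed locus of a torus in a smooth variety. So
$k_! \mc L_s$ is a sum of shifts of intersection complexes of local systems with finite monodromy.
Now apply the equivariant decomposition theorem \cite[5.3]{BeLu} to the proper map
$X \times (G/P)^S \to X$.
\end{proof}

At most one character of the central subalgebra of Weyl group invariants in
$\mc O (\mf t \oplus \C)$ lies above $s$ \cite[Proposition 1.4]{AMS3}. So part (a) is the completion
theorem \cite[Theorem A]{Sol}. We only need its reduction modulo the maximal ideal, which we now
describe.

As $C$-representations $\Lie (C) \cong \Lie (S) \oplus \Lie (\bC)$, whence
$H_C^* \cong H_S^* \otimes H_\bC^*$. We apply the Leray--Hirsch theorem to the map from the
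Borel construction of $X$ for $C$ to that for $\bC$. Its fibre is $BS$. With coefficients in
$R\mc Hom (K_s,K_s)$ we obtain
\begin{equation}\label{eq:LH}
\End_C^* (K_s) = H_C^* \otimes_{H_\bC^*} \End_\bC^* (K_s) .
\end{equation}
The image of $s$ in $\Lie (\bC)$ is zero. Hence
\[
A := \C_s \otimes_{H_C^*} \End_C^* (K_s) = \End_\bC^* (K_s) \big/ H_\bC^{>0} \End_\bC^* (K_s) .
\]
This algebra has finite dimension, because equivariant cohomology is finitely generated over
$H_\bC^*$. By forgetting the equivariance, $A$ acts on $H^* (i_y^! K_s)$ and on $H^* (i_y^* K_s)$.
These actions commute with $\pi_0 (C_y)$.

\begin{cor}\label{cor:A}
There is an algebra isomorphism $\C_s \otimes_{H_\tG^*} \HH \cong A$. Through it
$E_{y,\sigma,r} \cong H^* (i_y^! K_s)$ as representations of $\HH$ and $\pi_0 (C_y)$, for all $y \in X$.
\end{cor}
\begin{proof}
The first claim follows from Proposition \ref{prop:loc}.a. By \eqref{eq:free} and \eqref{eq:costalk}
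there are $C_y$-equivariant isomorphisms
\[
E_{y,\sigma,r} \cong \C_s \otimes_{H_S^*} H_S^* (i_y^! K) \cong \C_s \otimes_{H_S^*} H_S^* (i_y^! K_s) ,
\]
which carry the action of $\HH$ to its action via \eqref{eq:end}. Since $K_s$ is inflated from $\bC$, we
have $H_S^* (i_y^! K_s) = H_S^* \otimes H^* (i_y^! K_s)$. An element $p \otimes b$ of \eqref{eq:LH} acts
on this as $p|_{\Lie (S)} \otimes b$. After specialization at $s$ that becomes $p(s) b$, which is the
action of its image in $A$.
\end{proof}

\section{Generators of standard modules}\label{sec:generators}

For $y \in \mf g_N$, let $e_y \in \HH^0 = \End^0_\tG (K)$ be the projection onto the sum of those simple
summands of $K$ that are supported in $\overline{Gy}$. By (F2) it is a central idempotent of $\HH^0$.
A complex has zero costalks outside its support, so
\begin{equation}\label{eq:kill}
e_y \Delta_{y'} = 0 \quad \text{if } y' \notin \overline{Gy} .
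\end{equation}

\begin{prop}\label{prop:gen}
For every $y \in \mf g_N$ we have $\Delta_y = \HH \, e_y \Delta_y$.
\end{prop}
\begin{proof}
The right hand side is a graded $H^*_{\tG_y^\circ}$-submodule of $\Delta_y$. By the graded Nakayama lemma
and \eqref{eq:free} for $L = \{1\}$, it suffices to prove that $H^* (i_y^! K) = \HH e_y H^* (i_y^! K)$.
As $e_y$ is central in $\HH^0$, this is equivalent to
\begin{equation}\label{eq:gen}
H^* (i_y^! K) = \mc O (\mf t \oplus \C) \, e_y H^* (i_y^! K) .
\end{equation}

Suppose first that $G$ is connected. Let $j : Gx \to \mf g_N$ be the inclusion of an orbit and let $\mc F$
be a $\tG$-equivariant local system on it. Adjunction and restriction to $x$ give
\begin{equation}\label{eq:adj}
\Hom_\tG^* (j_! \mc F, K) \cong \Hom^*_{\tG_x} (i_x^! \mc F, i_x^! K) \cong
\Hom_{\pi_0 (\tG_x)} (\mc F_x, \Delta_x) ,
\end{equation}
where the last step shifts degrees by $2 \dim Gx$. So this space lives in even degrees. A complex $F$
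with stalks in even degrees is an iterated extension of even shifts of such sheaves $j_! \mc F$.
Therefore $\Hom_\tG^{\mathrm{odd}} (F,K) = 0$ for every such $F$.

Now take $x = y$, and let $\tau$ be an irreducible representation of $\pi_0 (\tG_y) = \pi_0 (G_y)$
that occurs in $H^* (i_y^! K)$. By (F3) a shift $I$ of $\IC (Gy,\tau)$ is a summand of $K$. In the triangle
\[
j_! j^! I \to I \to I' \to
\]
$I'$ is the restriction of $I$ to $\overline{Gy} \setminus Gy$. All three terms have stalks in even
degrees. By the long exact sequence and \eqref{eq:adj}, the functor $i_y^!$ induces a surjection
\[
\Hom_\tG^* (I,K) \longrightarrow \Hom_{\pi_0 (\tG_y)} (\tau, \Delta_y) .
\]
The map $\Delta_y \to H^* (i_y^! K)$ is surjective too, and $\pi_0 (\tG_y)$ is finite. So every equivariant map
from $\tau = H^* (i_y^! I)$ to $H^* (i_y^! K)$ is induced by an element of $\Hom_\tG^* (I,K)$. Composed with
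the projection $K \to I$, that element lies in $\HH e_y$. Hence $\HH e_y H^* (i_y^! K)$ contains the
$\tau$-isotypic part of $H^* (i_y^! K)$. This holds for each $\tau$, which proves \eqref{eq:gen}.

For general $G$ we use \eqref{eq:split}. The group $G$ permutes the components $Y_i$ transitively, so the
restriction $H_\tG^* (Y) \to H_{\tG^\circ}^* (Y_i)$ is injective. By (F2) both sides have the same graded
dimension, so it is bijective. Thus the polynomial part of $\HH$ preserves each $K_j$, and acts on it
as the full polynomial part of the Hecke algebra of $K_j$. Further, the image of $e_y$ contains all
summands of $K_j$ supported in $\overline{G^\circ y}$. So \eqref{eq:gen} is the sum of its instances for
the $K_j$.
\end{proof}

\section{The Kazhdan--Lusztig conjecture}\label{sec:KL}

Let $\Phi$ be the finite set of $Z$-conjugacy classes of pairs $(y,\rho)$ with $y \in X$ and
$\rho \in \Irr \, \pi_0 (Z_y)$. For $\phi = (y,\rho) \in \Phi$ we write $I_\phi = \IC (\mc F_{y,\rho})$ and
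\[
E_\phi = E_{y,\sigma,r,\rho} \cong \Hom_{\pi_0 (Z_y)} (\rho, H^* (i_y^! K_s)) , \qquad
E_\phi^{\mathrm{co}} = \Hom_{\pi_0 (Z_y)} (\rho, H^* (i_y^* K_s)) .
\]
The $I_\phi$ are the simple equivariant perverse sheaves on $X$, for $Z$ as well as for $C$ and $\bC$.
For $\psi = (y',\rho') \in \Phi$, the geometric multiplicity in Theorem \ref{thm:A} is
\[
\mu (\phi,\psi) = \dim \Hom_{\pi_0 (Z_y)} (\rho, H^* (i_y^* I_\psi)) .
\]
It vanishes unless $y \in \overline{Cy'}$, and it equals $\delta_{\phi,\psi}$ if $Cy = Cy'$. The
contragredient of a representation of a finite group is its complex conjugate. So conjugating
coefficients shows that $\mu$ is unchanged when both $\rho$ and $\rho'$ are dualized. Combined with
Verdier duality, this gives
\begin{equation}\label{eq:dual}
\mu (\phi,\psi) = \dim \Hom_{\pi_0 (Z_y)} (\rho, H^* (i_y^! I_\psi)) .
\end{equation}

\begin{thm}\label{thm:KL}
\enuma{
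\item If $E_\phi \neq 0$, then $E_\phi$ has a unique irreducible quotient $M_\phi$. These $M_\phi$ are
pairwise inequivalent, and they exhaust the irreducible $\HH$-modules on which $H_\tG^*$ acts by
evaluation at $s$.
\item A shift of $I_\phi$ is a summand of $K_s$ if and only if $E_\phi \neq 0$.
\item If $E_\psi \neq 0$, then $[E_\phi : M_\psi] = [E_\phi^{\mathrm{co}} : M_\psi] = \mu (\phi,\psi)$
for all $\phi \in \Phi$.
}
\end{thm}
\begin{proof}
We start with Ginzburg's argument. By Proposition \ref{prop:loc}.b,
$K_s = \bigoplus_\psi L_\psi \otimes I_\psi$ for certain graded vector spaces $L_\psi$, which may be zero.
Ignoring their gradings, we have
\[
\End_\bC^* (K_s) = \bigoplus_{n \geq 0} \; \bigoplus_{\psi,\psi'} \Hom (L_\psi,L_{\psi'}) \otimes
\Hom^n_\bC (I_\psi,I_{\psi'}) .
\]
The grading by $n$ descends to $A$. The ideal $A_{>0}$ is nilpotent and
$A_0 = \prod_\psi \End (L_\psi)$. So the nonzero $L_\psi$ are the irreducible $A$-modules, each listed
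once. By Corollary \ref{cor:A} they are also the irreducible modules of $\C_s \otimes_{H_\tG^*} \HH$.
For $\phi = (y,\rho)$ we have
\[
E_\phi = \bigoplus_m \bigoplus_\psi L_\psi \otimes \Hom_{\pi_0 (Z_y)} (\rho, H^m (i_y^! I_\psi)) ,
\]
and $A_n$ raises $m$ by $n$. Filtering by $m$ and using \eqref{eq:dual}, we find
\begin{equation}\label{eq:mult}
[E_\phi : L_\psi] = \mu (\phi,\psi) \qquad \text{whenever } L_\psi \neq 0 .
\end{equation}
With $i_y^*$ in place of $i_y^!$ we get the same formula for $E_\phi^{\mathrm{co}}$. In particular a
nonzero $L_\psi$ occurs exactly once in $E_\psi$.

Suppose that $E_\phi \neq 0$, and let $L_\psi$ with $\psi = (y',\rho')$ be any irreducible quotient of
$E_\phi$. We claim that $\psi = \phi$.
\begin{itemize}
\item By \eqref{eq:mult} $\mu (\phi,\psi) \neq 0$, so $y \in \overline{Cy'} \subset \overline{Gy'}$.
\item The module $L_\psi$ is a quotient of $\Delta_y$, so $e_y L_\psi \neq 0$ by Proposition
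\ref{prop:gen}. It occurs in $E_\psi$, so it is also a subquotient of $\Delta_{y'}$. Now \eqref{eq:kill}
forces $y' \in \overline{Gy}$.
\end{itemize}
Hence $Gy = Gy'$. By \eqref{eq:open}, $Cy$ is an open neighbourhood of $y$ in $Gy \cap X$. It meets
$Cy'$, because $y \in \overline{Cy'}$. So $Cy = Cy'$, and $\mu (\phi,\psi) \neq 0$ gives $\psi = \phi$.

Thus $L_\phi \neq 0$, and every irreducible quotient of $E_\phi$ is isomorphic to $L_\phi$. Since
$[E_\phi : L_\phi] = 1$, there is just one such quotient, and $M_\phi = L_\phi$. Together with
\eqref{eq:mult} this proves all three parts.
\end{proof}

By uniqueness, $M_\phi$ is the module $M_{y,\sigma,r,\rho}$ of \cite{AMS2,Sol}, also when $r = 0$.
So Theorem \ref{thm:A} is proved, and part (c) includes the version for costandard modules from
\cite[Proposition 5.1]{Sol}.

We turn to a connected reductive group $\mc G$ over a non-archimedean local field $F$, with residue field
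of order $q_F$. Let $\omega$ be an irreducible tempered supercuspidal representation of a Levi subgroup
$\mc M (F)$. Let $\mc R$ be the category of finite length smooth $\mc G (F)$-representations whose
irreducible subquotients have cuspidal support in $\omega \otimes \Hom (\mc M (F),\R_{>0})$. By
\cite[Corollary 8.1]{SolEnd}, $\mc R$ is equivalent to the category of finite length modules with real
weights over a twisted graded Hecke algebra. Let $\sgn$ be the involution of $\HH$ which fixes
$\mc O (\mf t)$, negates the coordinate $\mathbf r$ on $\C$ and twists $\HH^0$ by the sign character.
The hypothesis of \cite[\S 5]{Sol} is as follows.

\begin{cond}\label{cond:LLC}
The algebra describing $\mc R$ is $\HH (G,M,\qE) / (\mathbf r - r)$ with $r = \log (q_F) / 2$. Here
$(G,M,\qE)$ is attached, as in \cite{AMS3}, to the enhanced L-parameter of $\omega$. The irreducible and
standard representations with enhanced L-parameter given by $(\sigma,y,\rho)$ correspond to
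$\sgn^* M_{y,\sigma,-r,\rho}$ and $\sgn^* E_{y,\sigma,-r,\rho}$. It is allowed to replace all enhancements
by their contragredients.
\end{cond}

In this situation $\mf g_N^{\sigma,-r}$ is a variety of Langlands parameters with a fixed restriction to
the Weil group.

\begin{cor}\label{cor:padic}
Assume Condition \ref{cond:LLC}. The multiplicity of the irreducible representation with parameter
$(\sigma,y',\rho')$ in the standard representation with parameter $(\sigma,y,\rho)$ is
$\mu \big( (y,\rho),(y',\rho') \big)$, computed on $\mf g_N^{\sigma,-r}$. That is,
\cite[Conjecture 8.11]{Vog}, with the signs omitted as in \cite{Sol}, holds for $\mc R$.
\end{cor}
\begin{proof}
Equivalences of categories and $\sgn^*$ preserve multiplicities, and $\mu$ is unchanged when both
enhancements are dualized. Apply Theorem \ref{thm:KL}.c with $s = (\sigma,-r)$.
\end{proof}

Condition \ref{cond:LLC} is a statement about the local Langlands correspondence, and we add nothing to
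its verification. As recorded in \cite[Theorem E.c]{Sol}, it is known for inner forms of general and
special linear groups \cite{ABPS,AMS3}, for principal series of quasi-split groups \cite{SolQS}, for
unipotent representations \cite{SolUni,SolRam}, and for pure inner forms of quasi-split classical groups
\cite{AMS4}. In these cases Corollary \ref{cor:padic} is unconditional.

\appendix
\section{Specializing the variable $\mathbf r$}\label{sec:fixed}

The results of Section \ref{sec:completion} also describe the completions of $\HH / (\mathbf r - r)$.

\begin{prop}\label{prop:fixed}
There is a natural algebra isomorphism
\[
\hat H_{\tG,s} \otimes_{H_\tG^*} \HH / (\mathbf r - r) \cong \hat H_{Z,0} \otimes_{H_Z^*} \End_Z^* (K_s) .
\]
Hence the finite length $\HH / (\mathbf r - r)$-modules with generalized central character $s$ are
equivalent to the finite length $\End_Z^* (K_s)$-modules on which $H_Z^{>0}$ acts nilpotently.
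\end{prop}
\begin{proof}
Write $B = \End_C^* (K_s)$. Translation by $s$ on $\Lie (C)$ is $C$-equivariant and induces the identity on
$\Lie (\bC)$. By \eqref{eq:LH} it defines an automorphism of $B$. Together with Proposition
\ref{prop:loc}.a that gives
\[
\hat H_{\tG,s} \otimes_{H_\tG^*} \HH \cong \hat H_{C,0} \otimes_{H_C^*} B, \qquad
\mathbf r - r \mapsto \mathbf r .
\]
By (F2) and the flatness of completion, $\mathbf r - r$ is not a zero divisor on the left. The algebra $B$
is graded and bounded below, so it embeds in the right hand side. Therefore $\mathbf r$ is not a zero
divisor in $B$. Now the Gysin sequence for $Z \subset Z \times \C^\times$ gives
$B / \mathbf r B \cong \End_Z^* (K_s)$, and the result follows.
\end{proof}

Applied with $s = (\sigma,-r)$ and composed with $\sgn^*$, this describes the representations in $\mc R$
with a fixed cuspidal support, under Condition \ref{cond:LLC}.

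\begin{rem}
In \cite[Theorems B and E.a]{Sol} the right hand side is completed at $\sigma$ instead of $0$. With the
natural $H_Z^*$-module structure, that has to be changed when $r \neq 0$. Take $G = SL_2 (\C)$, $M$ the
diagonal torus, $\qE$ trivial and $\sigma = \mathrm{diag}(r,-r)$. Then $X$ is a line, on which $Z$ acts by a
root $\beta$, and $K_s = \C_X \oplus \C_{\{0\}}$. Hence
\[
\End_Z^* (K_s) \cong \begin{pmatrix} \C [\beta] & \beta \, \C [\beta] \\ \C [\beta] & \C [\beta] \end{pmatrix} .
\]
This algebra has one irreducible module above $\beta (\sigma) = 2r$ and two above $0$, while $\HH$ has two
with central character $s$. The multiplicity formulas of \cite{Sol} are not affected.
\end{rem}

\end{document}
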